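# Freezing of the Bayesian empirical likelihood posterior in quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian empirical likelihood gains efficiency in quantile regression by tying together the coefficients at several levels, through restrictions or tight priors. Such ties are rarely exact. We determine the behavior of the posterior when the quantile moment conditions are violated by an amount $\eta_n$, which may be fixed or tend to zero. Under regularity conditions, the Bernstein–von Mises theorem holds if and only if $\eta_n=o(n^{-1/4})$. At this threshold, a Brownian field enters the limiting log density. Beyond it the posterior freezes: its distance from the pseudo-true value is of order $\eta_n^{2/3}n^{-1/3}$, while its spread is of exact order $1/(n\eta_n^2)$. For a fixed violation these orders are $n^{-1/3}$ and $n^{-1}$, and credible intervals have limiting coverage zero for every nonrandom target. The same holds for quasi-posteriors based on the generalized method of moments. The proof rests on a localization inequality for discontinuous criteria that is valid in every fixed dimension. We also show that heavy-tailed shrinkage priors prevent freezing, and give intervals that are valid in all three regimes.

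## 1. Introduction

In linear quantile regression [Koenker and Bassett (1978)], the conditional quantiles of a response are modeled as

$$Q_\tau(Y\mid X)=X^\top\beta(\tau). \tag{1.1}$$

Estimates computed one level at a time are noisy, and it is natural to stabilize them by taking the slopes to be equal, or nearly equal, at several levels. Model (1.1) supplies no likelihood through which this information could enter. Yang and He (2012) used the empirical likelihood of Owen (1988) for the purpose, following the Bayesian empirical likelihood (BEL) proposal of Lazar (2003). They obtained an asymptotically normal posterior when the imposed restrictions are true, and found large efficiency gains. The quasi-posterior of Chernozhukov and Hong (2003), based on the generalized method of moments (GMM), has a similar justification and is often used for instrumental variable quantile regression.

A common slope is only an approximation. It fails in two of the four simulation models of Yang and He (2012), and a test rejects it in their temperature data. One therefore needs to know how much misspecification the posterior tolerates, and what happens when that tolerance is exceeded.

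Existing theory suggests a mild answer. Misspecified posteriors remain normal on the $n^{-1/2}$ scale in regular parametric models [Kleijn and van der Vaart (2012)] and in smooth moment models [Chib, Shin and Simoni (2018)]. Brunel (2026) obtains normality from log-concavity. In such problems the covariance may be wrong, but a sandwich adjustment repairs it [Müller (2013); Yang, Wang and He (2016)].

For quantile moment conditions the answer is different. Let $\eta_n$ be the norm of the population moments at the pseudo-true parameter. We establish the following orders.

| Violation $\eta_n$ | Error of the posterior center | Posterior spread | Behavior |
|---|---|---|---|
| $\ll n^{-1/4}$ | $n^{-1/2}$ | $n^{-1/2}$ | normal |
| $\asymp n^{-1/4}$ | $n^{-1/2}$ | $n^{-1/2}$ | random, nonnormal shape |
| $\gg n^{-1/4}$ | $\eta_n^{2/3}n^{-1/3}$ | $1/(n\eta_n^2)$ | frozen |
| fixed | $n^{-1/3}$ | $n^{-1}$ | frozen |

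Beyond the threshold, a worse model makes the posterior both less accurate and more confident. The cause is that the log likelihood jumps by about $\eta_n$ whenever a fitted hyperplane crosses an observation. Over a distance $\delta$, these jumps produce fluctuations of order $\eta_n\sqrt{n\delta}$. They balance the curvature $n\delta^2$ at $\delta=\eta_n^{2/3}n^{-1/3}$, and are already of order one at $\delta=1/(n\eta_n^2)$. The main difficulty is to prove that the posterior settles in a single region of the smaller size, although the likelihood has peaks at all intermediate scales.

The closest statistical work concerns point estimation. Hong and Li (2024) showed that GMM estimators with nonsmooth moments have the cube-root behavior of Kim and Pollard (1990) under fixed misspecification. Jun, Pinkse and Wan (2015) studied means of tempered quasi-posteriors in cube-root problems, and obtained integrals of exponentiated Gaussian fields like the one at our threshold. Han, Kobayashi and Sugasawa (2026) obtained a cube-root contraction rate, up to logarithms, for a different working likelihood in quantile regression. Our analysis of the posterior center follows the Kim–Pollard approach. To our knowledge, the threshold and the posterior spread are new. The spread cannot be read from a cube-root limit, in which the posterior is a point mass.

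Localization in a random walk potential on the line goes back to Golosov (1984), whose argument is one-dimensional. We combine a leave-one-out identity, analogous to the overlap identities for directed polymers [Carmona and Hu (2002); Comets, Shiga and Yoshida (2003)], with a comparison of entropies across temperatures. This gives the exact order of the spread in every fixed dimension.

Section 2 defines the posteriors. Section 3 states the main results and two remedies. Section 4 applies them to common slopes, and Section 5 discusses their scope. All proofs are in the Appendix.

## 2. Bayesian empirical likelihood under approximate restrictions

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent with a common law $P_n$, where $X$ collects all conditioning variables. Fix levels $0<\tau_1<\dots<\tau_k<1$, a vector of instruments $z=z(X)$, and regressors $x_j=x_j(X)\in\mathbb R^d$. For $\zeta$ in a compact set $\Theta\subset\mathbb R^d$, the estimating functions are

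$$m(X,Y,\zeta)=\Big(\big[1\{Y<x_j^\top\zeta\}-\tau_j\big]z\Big)_{j=1}^k. \tag{2.1}$$

We abbreviate $m_i(\zeta)=m(X_i,Y_i,\zeta)$. Taking $z=X$ and $x_j^\top\zeta=X^\top\beta(\tau_j)$ gives (1.1) at $k$ levels, under any linear parametrization of the coefficients. Taking $k=1$ with more instruments than regressors gives overidentified instrumental variable quantile regression.

Define

$$L_n(\zeta)=\sup_\lambda\sum_{i=1}^n\rho\{\lambda,m_i(\zeta)\}. \tag{2.2}$$

We treat two choices of $\rho$ together.

- For BEL, $\rho(\lambda,m)=\log(1+\lambda^\top m)$, with value $-\infty$ when $1+\lambda^\top m\le0$. Then $e^{-L_n}$ is the empirical likelihood ratio.
- For GMM, $\rho(\lambda,m)=\lambda^\top m-\lambda^\top W\lambda/2$, with $W$ fixed and positive definite. Then $L_n=n\bar m^\top W^{-1}\bar m/2$, where $\bar m$ is the sample moment.

The posterior is

$$\Pi_n(d\zeta)\propto p_0(\zeta)\exp\{-nq(\zeta)-L_n(\zeta)\}\,d\zeta,\qquad\zeta\in\Theta. \tag{2.3}$$

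Here $p_0$ is continuous and positive, and $q$ is a convex quadratic function. The choice $q=0$ gives a fixed prior. A nonzero $q$ gives a shrinking normal prior with precision of order $n$, as in Yang and He (2012).

To define the target of (2.3), let $\Lambda$ be a compact convex neighborhood of the origin. For BEL, we require $1+\lambda^\top m$ to be bounded below by a positive constant for $\lambda\in\Lambda$ and all possible values of $m$. Put

$$\Gamma_n(\lambda,\zeta)=E\rho\{\lambda,m(X,Y,\zeta)\},\qquad G_n(\zeta)=\max_{\lambda\in\Lambda}\Gamma_n(\lambda,\zeta)+q(\zeta), \tag{2.4}$$

with expectations under $P_n$. The pseudo-true value $\zeta_n$ minimizes $G_n$. The corresponding maximizer in (2.4) is denoted by $\lambda_n=(\lambda_{n,1},\dots,\lambda_{n,k})$. We measure the violation of the moment conditions by

$$\eta_n=\|Em(X,Y,\zeta_n)\|,\qquad\kappa_n=n^{1/4}\eta_n.$$

The violation is positive when the restrictions are false, and also when a shrinking prior pulls $\zeta_n$ away from the solution of the moment equations.

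## 3. Asymptotic properties of the posterior

Throughout, $c$ and $C$ are positive constants that do not depend on $n$.

**Assumption 3.1.** The law of $X$ does not depend on $n$, the vectors $z$ and $x_j$ are bounded, and $E(zz^\top)$ is positive definite. The conditional density $f_n(y\mid X)$ and its derivative in $y$ are bounded and Lipschitz in $y$, uniformly in $n$ and $X$. Moreover, $f_n$ converges uniformly to a conditional density $f$.

Write $\Gamma$ and $G$ for (2.4) computed under $f$.

**Assumption 3.2.** The function $G$ has a unique minimizer $\zeta_*$, which is interior to $\Theta$. Almost surely, $x_{j+1}^\top\zeta_*-x_j^\top\zeta_*\ge c$ for $j<k$, and $f(x_j^\top\zeta_*\mid X)\ge c$ for $j\le k$. The maximizer of $\Gamma(\cdot,\zeta_*)$ is interior to $\Lambda$, and $J=\nabla^2G(\zeta_*)$ is positive definite.

**Assumption 3.3.** For large $n$, $\ \sum_jE\{(\lambda_{n,j}^\top z)^2x_jx_j^\top\}\succeq c\|\lambda_n\|^2I$.

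Assumption 3.1 includes fixed misspecification, $f_n=f$. Assumption 3.2 says that the pseudo-true value is identified and regular. Assumption 3.3 says that the jumps of the likelihood are felt in every direction. It is vacuous when $\eta_n=0$, and automatic in the models of Section 4.

We describe limits along sequences for which $\kappa_n\to\kappa\in[0,\infty]$ and, if $\kappa>0$, $\lambda_n/\eta_n$ converges. Every subsequence has a further subsequence of this kind.

Let $a_j(X,\lambda)$ be the change in $\rho(\lambda,m)$ when the $j$th fitted quantile moves from below $Y$ to above it. If $\kappa>0$, then $a_j(X,\lambda_n)/\eta_n$ has a uniform limit $\alpha_j(X)$. Let $B$ be the continuous centered Gaussian field on $\mathbb R^d$ with $B(0)=0$ and

$$E\{B(h)-B(h')\}^2=\sum_{j=1}^kE\big\{\alpha_j(X)^2f(x_j^\top\zeta_*\mid X)\,|x_j^\top(h-h')|\big\}. \tag{3.1}$$

By Assumption 3.3, its increments along every line are those of a nondegenerate Brownian motion. Finally, put

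$$N_n=-n^{-1/2}\sum_i\dot\lambda_n^\top\nabla_\lambda\rho\{\lambda_n,m_i(\zeta_n)\},$$

where $\dot\lambda_n$ is the derivative at $\zeta_n$ of the maximizer in (2.4). The vector $N_n$ has a centered normal limit $N$, which we take to be independent of $B$.

### 3.1. The threshold for asymptotic normality

**Theorem 3.1.** *Under Assumptions 3.1–3.3, suppose that $\kappa<\infty$. The posterior density of $h=\sqrt n(\zeta-\zeta_n)$ converges in distribution, as an element of $L^1(\mathbb R^d)$, to the density proportional to*

$$\exp\{-\tfrac12h^\top Jh+h^\top N+\kappa B(h)\}. \tag{3.2}$$

*If $\kappa=0$, the last term is absent, and the total variation distance between $\Pi_n$ and $\mathcal N\{\zeta_n+n^{-1/2}J^{-1}N_n,(nJ)^{-1}\}$ tends to zero in probability. If $\kappa>0$, the density (3.2) is almost surely not normal.*

**Remark 3.1.** For BEL with $q=0$ and $\kappa=0$, we have $\operatorname{Var}(N)=J=V_{12}^\top V_{11}^{-1}V_{12}$, where $V_{11}=E(mm^\top)$ and $V_{12}=-\partial Em/\partial\zeta$ are evaluated in the limit. Credible intervals then have their nominal coverage for $\zeta_n$. The usual calibration thus survives violations much larger than $n^{-1/2}$.

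### 3.2. Freezing of the posterior

Define

$$r_n=n^{-1/2}\max(1,\kappa_n^{2/3}),\qquad w_n=\frac1{n\eta_n^2}=n^{-1/2}\kappa_n^{-2}.$$

The next theorem is our main result. Its probabilities refer jointly to the data and to two conditionally independent draws $\zeta^1,\zeta^2$ from $\Pi_n$.

**Theorem 3.2.** *Under Assumptions 3.1–3.3, suppose that $\kappa=\infty$.*

*(a) The normalized error $(\zeta^1-\zeta_n)/r_n$ converges in distribution to*

$$T=\arg\max_h\{B(h)-\tfrac12h^\top Jh\}.$$

*For every $u\ne0$, the law of $u^\top T$ is symmetric and has no atoms.*

*(b) The posterior spread is of exact order $w_n$. For all $x\ge2$,*

$$\limsup_nP(\|\zeta^1-\zeta^2\|>xw_n)\le\frac{C\log x}{\sqrt x},\qquad\limsup_nP(\|\zeta^1-\zeta^2\|\le w_n/x)\le\frac C{\log x}.$$

*(c) The posterior covariance matrix is $O_p(w_n^2\kappa_n^\epsilon)$ for every $\epsilon>0$. In particular, it is $o_p(n^{-1})$.*

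The following consequences require no convergence of $\kappa_n$ or $\lambda_n/\eta_n$ beyond what is stated.

**Corollary 3.3.** *Let Assumptions 3.1–3.3 hold.*

*(a) There are random vectors $\hat\zeta_n$ and a positive definite matrix $\Sigma$ with $\|\Pi_n-\mathcal N(\hat\zeta_n,\Sigma/n)\|_{\rm TV}\to0$ in probability if and only if $\eta_n=o(n^{-1/4})$. When $q=0$, this is equivalent to $\min_\zeta L_n(\zeta)=o_p(\sqrt n)$.*

*(b) Suppose that $\kappa_n\to\infty$ and $u\neq0$. An equal-tailed credible interval for $u^\top\zeta$, at any fixed level below one, has length $O_p(w_n)$. Every random interval $I_n$ of length $o_p(r_n)$ that contains the posterior median of $u^\top\zeta$ satisfies*

$$\sup_{t\in\mathbb R}P(t\in I_n)\to0.$$

**Remark 3.2.** Part (b) shows that the failure cannot be repaired by redefining the target. Under fixed misspecification, coverage still tends to zero after a credible interval is stretched by any factor $o(n^{2/3})$. It also tends to zero for any sandwich interval of root-$n$ length centered at the posterior median.

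**Remark 3.3.** For a shrinking prior with a wrong center, Yang and He (2012) suggested recovering the information matrix from the Markov chain. Their quadratic expansion concerns a root-$n$ neighborhood of the true parameter, which in that case carries vanishing posterior mass. Theorem 3.2(c) shows that the posterior covariance is $O_p(n^{-2+\epsilon})$, so it cannot be used for this purpose.

### 3.3. Two remedies

Freezing can be prevented by leaving the coefficients unrestricted and using a prior that yields when the data contradict it. Write $J_n=\nabla^2G_n(\zeta_n)$.

**Theorem 3.4.** *Let Assumptions 3.1 and 3.2 hold with $q=0$ and $\eta_n=0$. Let $\pi_n$ be any priors on $\Theta$ such that*

$$-\log\pi_n\{\|\zeta-\zeta_n\|\le n^{-1/2}\}=o(n^{1/3}). \tag{3.3}$$

*Put $\hat\zeta_n=\zeta_n+n^{-1/2}J_n^{-1}N_n$. Then the total variation distance between the probability measures proportional to*

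$$e^{-L_n(\zeta)}\pi_n(d\zeta)\qquad\text{and}\qquad e^{-n(\zeta-\hat\zeta_n)^\top J_n(\zeta-\hat\zeta_n)/2}\pi_n(d\zeta)$$

*tends to zero in probability.*

For Student priors of scale $n^{-1/2}$ on the slope differences, the left side of (3.3) is $O(\log n)$, whatever the true differences. The same is true of spike-and-slab priors with a fixed positive slab density. A normal prior of scale $n^{-1/2}$ does not have this property.

If the restricted model must be retained, its pseudo-true value can be covered by the hull construction of Kuchibhotla, Balakrishnan and Wasserman (2024).

**Corollary 3.5.** *Fix $\nu\ge2$ and $u\ne0$. Form $\nu$ disjoint groups of $\lfloor n/\nu\rfloor$ observations. In each group take one draw $\zeta^{(l)}$ from (2.3), with $n$ replaced by the group size. Under Assumptions 3.1–3.3, the interval $[\min_lu^\top\zeta^{(l)},\max_lu^\top\zeta^{(l)}]$ has length $O_p(r_n)$ and covers $u^\top\zeta_n$ with probability tending to $1-2^{1-\nu}$, whatever the behavior of $\kappa_n$.*

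## 4. An application to common slopes

Let $k=2$ and $z=X=(1,X_S^\top)^\top$, where $X_S$ is bounded and has a density. We consider two specifications from Yang and He (2012).

- BEL.c has two intercepts, one slope vector, and $q=0$.
- BEL.n has unrestricted coefficients and a $\mathcal N(0,\sigma^2I/n)$ prior on the slope difference. Thus $q=\|\beta_S(\tau_1)-\beta_S(\tau_2)\|^2/(2\sigma^2)$.

**Proposition 4.1.** *Fix the bounds in Assumption 3.1. Let $f_0$ satisfy these bounds and follow (1.1) at $\tau_1,\tau_2$ with a common slope. Suppose that its parameter is interior to $\Theta$, and that it is bounded away from zero at both conditional quantiles.*

*For BEL.c and BEL.n, Assumptions 3.2 and 3.3 then hold for every sequence in Assumption 3.1 whose limit is sufficiently close to $f_0$ in the uniform norm. If $P_n$ follows (1.1) at both levels with slope difference $\Delta_n$, then $\eta_n\asymp\|\Delta_n\|$.*

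For example, let

$$Y=X_S+(1+\delta_nX_S)e,$$

where $X_S$ is uniform on $[0,1]$ and $e$ is an independent normal error. This is a bounded-covariate version of the heteroscedastic Model 3 of Yang and He (2012). For $\delta_n\to0$, or for a small fixed $\delta_n$, the table in Section 1 applies with $|\delta_n|$ in place of $\eta_n$. An arbitrarily small fixed amount of heteroscedasticity therefore eventually freezes both posteriors.

With more levels, Assumption 3.3 holds for these specifications whenever the blocks $\lambda_{n,j}$ have comparable norms. For instrumental variable quantile regression at one level, it follows by compactness if $E(x_1x_1^\top)$ is positive definite and $P(\lambda^\top z=0)=0$ for all $\lambda\ne0$.

## 5. Discussion

The results give a criterion for trusting a restricted quantile posterior: the overidentification statistic must be of smaller order than $\sqrt n$. They also favor heavy-tailed priors over exact restrictions or tight normal priors as a way of pooling quantiles.

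Several questions remain open. We have determined the spread of the frozen posterior, but not its limiting shape on that scale. If Assumption 3.3 fails, we expect freezing in only some directions. The dimension is fixed throughout, and exponentially tilted empirical likelihood is not covered. Proposition A.4 below uses no special property of empirical likelihood, and may be useful for other discontinuous criteria, such as classification loss.

## Appendix: Proofs

### A.1. Preparatory results

For $\zeta$ near $\zeta_*$ the thresholds $x_j^\top\zeta$ are ordered. Given $X$, the vector $m$ then takes one of $k+1$ values, and

$$\rho\{\lambda,m(X,Y,\zeta)\}=b(X,\lambda)+\sum_ja_j(X,\lambda)1\{Y<x_j^\top\zeta\}. \tag{A.1}$$

The functions $b$ and $a_j$ vanish at $\lambda=0$ and have bounded derivatives of each order on $\Lambda$. By the mean value theorem, $a_j(X,\lambda)$ is $\lambda_j^\top z$ times a factor in $[c,C]$.

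**Lemma A.1.** *Under Assumptions 3.1 and 3.2, there is a closed ball $U$ about $\zeta_*$ such that the following hold for large $n$.*

*(i) For $\zeta\in U$, the maximizer $\lambda_n(\zeta)$ in (2.4) is unique and bounded away from the boundary of $\Lambda$. Its derivative and $\nabla^2G_n$ are uniformly bounded and Lipschitz on $U$.*

*(ii) The minimizer $\zeta_n$ is unique, $\zeta_n\to\zeta_*$, $J_n\to J$, and $G_n(\zeta)-G_n(\zeta_n)\ge c\|\zeta-\zeta_n\|^2$ on $\Theta$.*

*(iii) On $U$, $\|\lambda_n(\zeta)\|\asymp\|Em(\zeta)\|$ and $G_n(\zeta)-q(\zeta)\asymp\|Em(\zeta)\|^2$.*

*Proof.* Near $\zeta_*$, each of the $k+1$ affinely independent indicator vectors has conditional probability at least $c$. Hence $E(mm^\top)\succeq cI$, and $\Gamma_n(\cdot,\zeta)$ is uniformly strongly concave. By (A.1),

$$\Gamma_n(\lambda,\zeta)=E\Big\{b(X,\lambda)+\sum_ja_j(X,\lambda)F_n(x_j^\top\zeta\mid X)\Big\},$$

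where $F_n$ is the conditional distribution function. Its second derivatives are uniformly bounded and Lipschitz. They also converge uniformly, because uniform convergence of $f_n$ and the Lipschitz bound on $f_n'$ imply uniform convergence of $f_n'$. The implicit function theorem gives (i), and $\nabla^2G_n\to\nabla^2G$ uniformly on a small ball $U$. Shrink $U$ so that $\nabla^2G_n\succeq cI$ there.

Scheffé's lemma gives $G_n\to G$ uniformly on $\Theta$, and (ii) follows. Part (iii) follows from strong concavity, the bounded Hessian, and the identities $\Gamma_n(0,\zeta)=0$ and $\nabla_\lambda\Gamma_n(0,\zeta)=Em(\zeta)$. ∎

We use the following consequence of Theorem 2.14.1 of van der Vaart and Wellner (1996). Suppose that a class of functions $\varphi$ has envelope $\Psi$, and that its $L^2(Q)$ covering numbers at radius $\epsilon\|\Psi\|_{Q,2}$ are at most $(C/\epsilon)^C$, uniformly in $Q$. Then, for $s\ge1$,

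$$\Big\|\sup_\varphi\Big|\sum_i(\varphi_i-E\varphi_i)\Big|\Big\|_{L^s}\le C_s\Big\|\Big(\sum_i\Psi_i^2\Big)^{1/2}\Big\|_{L^s}. \tag{A.2}$$

All classes below are finite sums of products of half-space indicators and Lipschitz functions of a finite-dimensional parameter. They satisfy the covering condition with the stated envelopes.

For $\zeta\in U$, define

$$g_i(\zeta)=\rho\{\lambda_n(\zeta),m_i(\zeta)\},\qquad H_n(\zeta)=-\sum_ig_i(\zeta)-nq(\zeta).$$

Then $EH_n=-nG_n$. Put $H_n^\circ=H_n-EH_n$. Omitting the index $i$, we have

$$
\begin{aligned}
g(\zeta)-g(\zeta')={}&\sum_ja_j\{X,\lambda_n(\zeta')\}\big[1\{Y<x_j^\top\zeta\}-1\{Y<x_j^\top\zeta'\}\big]\\
&+\big[\rho\{\lambda_n(\zeta),m(\zeta)\}-\rho\{\lambda_n(\zeta'),m(\zeta)\}\big].
\end{aligned}\tag{A.3}
$$

For $\|\zeta-\zeta'\|\le\delta$, an envelope is $C\|\lambda_n(\zeta')\|1_{\mathcal E}+C\delta$, where $\mathcal E=\{\min_j|Y-x_j^\top\zeta'|\le C\delta\}$ has probability at most $C\delta$. By (A.2) and the moments of the binomial law,

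$$\Big\|\sup_{\zeta\in U,\ \|\zeta-\zeta'\|\le\delta}|H_n^\circ(\zeta)-H_n^\circ(\zeta')|\Big\|_{L^s}\le C_s\big\{\|\lambda_n(\zeta')\|\sqrt{1+n\delta}+\sqrt n\,\delta\big\}. \tag{A.4}$$

Let $-B_n(\zeta)$ be the centered sum over $i$ of the first line of (A.3), with $\zeta'=\zeta_n$. Write

$$K_n(\zeta)=L_n(\zeta_n)+nq(\zeta_n)-L_n(\zeta)-nq(\zeta),$$

so that $\Pi_n$ has density proportional to $p_0e^{K_n}$.

**Lemma A.2.** *Under Assumptions 3.1 and 3.2, $K_n(\zeta)-\{H_n(\zeta)-H_n(\zeta_n)\}$ is $O_p(1)$ uniformly on $U$, and $o_p(1)$ uniformly on any sequence of balls about $\zeta_n$ with radii tending to zero. Moreover, with $t=\zeta-\zeta_n$,*

$$H_n(\zeta)-H_n(\zeta_n)=-\tfrac n2t^\top J_nt+\sqrt n\,t^\top N_n+B_n(\zeta)+R_n(\zeta), \tag{A.5}$$

*where $E\sup_{\|t\|\le\delta}|R_n|\le C(n\delta^3+\sqrt n\,\delta^{3/2})$ for small $\delta$.*

*Proof.* Put $M_n(\zeta)=n^{-1/2}\sum_i\nabla_\lambda\rho\{\lambda_n(\zeta),m_i(\zeta)\}$ and $\Omega_n(\zeta)=-\nabla_\lambda^2\Gamma_n\{\lambda_n(\zeta),\zeta\}$. The process $M_n$ is centered. By (A.2), it is uniformly $O_p(1)$, and $M_n(\zeta)-M_n(\zeta_n)$ is uniformly $o_p(1)$ on shrinking balls. The averaged sample Hessians in $\lambda$ also differ from their expectations by $o_p(1)$, uniformly.

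Expand (2.2) to second order about $\lambda_n(\zeta)$. By concavity its maximizer is within $O_p(n^{-1/2})$ of that point, and uniformly on $U$,

$$L_n(\zeta)=\sum_ig_i(\zeta)+\tfrac12M_n(\zeta)^\top\Omega_n(\zeta)^{-1}M_n(\zeta)+o_p(1).$$

This proves the first assertion.

Taylor expansion of $EH_n=-nG_n$ gives the quadratic term in (A.5), with error $O(n\delta^3)$. At $\zeta'=\zeta_n$, the second line of (A.3) equals $t^\top\dot\lambda_n^\top\nabla_\lambda\rho\{\lambda_n,m(\zeta_n)\}$ plus a remainder with envelope $C\delta^2+C\delta1_{\mathcal E}$. Applying (A.2) to this remainder completes the proof. ∎

**Lemma A.3.** *Under Assumptions 3.1 and 3.2, let $v_n=nr_n^2$ and $A_n\to\infty$. With probability tending to one,*

$$K_n(\zeta)\le-cn\|\zeta-\zeta_n\|^2\quad\text{whenever }\|\zeta-\zeta_n\|\ge A_nr_n, \tag{A.6}$$

*and*

$$\int_{\|\zeta-\zeta_n\|\ge A_nr_n}\big(1+\|\zeta-\zeta_n\|^2/r_n^2\big)\,\Pi_n(d\zeta)\le e^{-cA_n^2v_n}. \tag{A.7}$$

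*For fixed $A$, $\sup_{\|\zeta-\zeta_n\|\le Ar_n}|K_n(\zeta)|=O_p(v_n)$.*

*Proof.* The last assertion follows from (A.4) and Lemmas A.1 and A.2.

Next consider the shell $\delta\le\|\zeta-\zeta_n\|\le2\delta$ within $U$, where $\delta=2^lA_nr_n$ and $l\ge0$. By Markov's inequality and (A.4), the probability that $H_n^\circ(\zeta)-H_n^\circ(\zeta_n)$ exceeds $n\{G_n(\zeta)-G_n(\zeta_n)\}/2$ somewhere on the shell is at most

$$\frac{C(\eta_n\sqrt{n\delta}+\sqrt n\,\delta)}{n\delta^2}\le\frac C{2^lA_n}.$$

Summing over $l$ and using Lemma A.2 gives (A.6) on $U$.

Outside $U$, restrict the supremum in (2.2) to $\Lambda$. Then (A.2) gives $L_n+nq\ge nG_n-O_p(\sqrt n)$ uniformly, whereas $L_n(\zeta_n)+nq(\zeta_n)=nG_n(\zeta_n)+O_p(\sqrt n)$. Lemma A.1(ii) now gives (A.6) on $\Theta\setminus U$.

Finally, $\int p_0e^{K_n}\ge cr_n^de^{-O_p(v_n)}$. Integrating (A.6) proves (A.7). ∎

### A.2. Limits on the scale of the estimation error

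*Proof of Theorem 3.1 and Theorem 3.2(a).* Let $r=n^{-1/2}$ if $\kappa<\infty$, and $r=r_n$ otherwise. Put $v=nr^2$ and $Z_n(h)=K_n(\zeta_n+rh)/v$. Since $(nr^3+\sqrt n\,r^{3/2})/v\to0$, Lemma A.2 gives, uniformly on compact sets,

$$Z_n(h)=-\tfrac12h^\top Jh+v^{-1/2}h^\top N_n+B_n(\zeta_n+rh)/v+o_p(1).$$

If $\kappa=0$, the term involving $B_n$ is $o_p(1)$ by (A.2).

If $\kappa>0$, the summands of that term are bounded by $C\eta_n/v\to0$. The variances of its increments are those in (3.1), up to $o(1)$, multiplied by $nr\eta_n^2/v^2$. This factor is $\kappa_n^2$ when $\kappa<\infty$, and is eventually one when $\kappa=\infty$. Its covariance with $N_n$ is $O(\eta_n/\sqrt v)\to0$. The Lindeberg theorem gives joint finite-dimensional convergence. The mean squared increments are at most $C\|h-h'\|$, so the covering bound and Theorem 2.11.1 of van der Vaart and Wellner (1996) give asymptotic equicontinuity.

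Thus $Z_n$ converges weakly, uniformly on compact sets. The limit is the exponent in (3.2) when $\kappa<\infty$, and $B(h)-h^\top Jh/2$ when $\kappa=\infty$. These limits tend to $-\infty$ quadratically, and the second has a unique maximizer [Kim and Pollard (1990), Lemmas 2.5 and 2.6].

When $\kappa<\infty$, exponentiate, normalize on a large ball, and remove the complement by (A.7). This proves the convergence statements in Theorem 3.1. For $\kappa>0$ the limit is not normal, because $B$ is nowhere differentiable along a line.

When $\kappa=\infty$, the draw $h^1=(\zeta^1-\zeta_n)/r_n$ is tight by (A.7). Fix a ball and $\epsilon>0$. By asymptotic equicontinuity, the part of the ball where $Z_n$ is within $\epsilon$ of its supremum has volume bounded below in probability. The part where $Z_n$ is more than $2\epsilon$ below its supremum therefore has posterior mass $O_p(e^{-\epsilon v})=o_p(1)$. Together with (A.6), this shows that $h^1$ maximizes $Z_n$ up to $o_p(1)$. The argmax theorem [van der Vaart and Wellner (1996), Theorem 3.2.2] gives $h^1\Rightarrow T$. Symmetry holds because $B(-\,\cdot)$ and $B$ have the same law.

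To exclude atoms we use a Cameron–Martin argument, in the spirit of Cattaneo, Cox, Jansson and Nagasawa (2025). Write $f_j=f(x_j^\top\zeta_*\mid X)$ and represent

$$B(h)=\sum_j\int\alpha_jf_j^{1/2}\big[1\{y<x_j^\top h\}-1\{y<0\}\big]\,\mathbb W_j(dy,dX),$$

where the $\mathbb W_j$ are independent white noises with intensity $dy\,P(dX)$. The matrix $Q=\sum_jE(\alpha_j^2f_jx_jx_j^\top)$ is positive definite. For $a\in\mathbb R^d$, shift $\mathbb W_j$ by the function $\alpha_jf_j^{1/2}(x_j^\top Q^{-1}a)1\{|y|\le CM\}$. This adds $a^\top h$ to $B(h)$ on $\|h\|\le M$, and the shift has squared norm at most $CM\|a\|^2$. By the Cameron–Martin formula and the Cauchy–Schwarz inequality, an event determined on this ball that has probability $\pi$ has probability at least $\pi^2e^{-CM\|a\|^2}$ after the shift.

Suppose that $P(u^\top T=t)=p>0$. Choose $M$ with $P(\|T\|>M-1)\le p^2/20$. The maximum over the ball is attained on the hyperplane $u^\top h=t$ with probability at least $0.95p$. For all sufficiently small $a$, this has probability at least $0.3p^2$ after $a^\top h$ is added.

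By stationarity of the increments, the global maximizer after adding $a^\top h$ has the law of $T+J^{-1}a$. Consequently,

$$P(u^\top T=t-u^\top J^{-1}a)\ge p^2/4$$

for all sufficiently small $a$, which is impossible. ∎

### A.3. A localization inequality

In this subsection $|\cdot|$ denotes the maximum norm. Let $\mathcal C\subset\mathbb R^d$ be a cube of side $\ell$. For independent, identically distributed $(X_i,Y_i)$, consider

$$H(\zeta)=H_0(\zeta)+\sum_{i=1}^n\xi_i(\zeta),\qquad\xi_i(\zeta)=b(X_i,\zeta)+\sum_{j=1}^ka_j(X_i,\zeta)1\{Y_i<x_j(X_i)^\top\zeta\},$$

where $H_0$ is nonrandom. Suppose that the following hold on $\mathcal C$ for some $0<\eta\le C_0$.

**(L1)** The $x_j$ are bounded by $C_0$. The functions $b$ and $a_j$ are bounded by $C_0\eta$ and are $C_0$-Lipschitz in $\zeta$. The function $EH$ is $C_0n\ell$-Lipschitz.

**(L2)** Given $X$, the $k$ intervals $\{y:\operatorname{dist}(y,x_j^\top\mathcal C)\le\ell\}$ are disjoint. On these intervals the conditional density of $Y$ lies in $[C_0^{-1},C_0]$.

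**(L3)** $\sum_jE\{a_j(X,\zeta)^2x_jx_j^\top\}\succeq C_0^{-1}\eta^2I$.

For $0<\gamma\le1$, let $\mu_\gamma$ have density proportional to $e^{\gamma H}$ on $\mathcal C$, and put $w_\gamma=(\gamma^2n\eta^2)^{-1}$. Let $\Delta=\zeta^1-\zeta^2$ be the difference of two independent draws from $\mu_\gamma$. We write $\langle\cdot\rangle_\gamma$ for the average over the draws, and $P_\gamma$ for probability over both the data and the draws.

**Proposition A.4.** *There are constants $c_0$ and $C$, depending only on $C_0,d,k$, with the following property. If $\ell\le c_0\eta^2$, $\ell/\eta^2\le\gamma\le1$ and $w_\gamma\le\ell$, then for $x\ge2$,*

$$P_\gamma(|\Delta|>xw_\gamma)\le\frac{C\log x}{\sqrt x},\qquad P_\gamma(|\Delta|\le w_\gamma/x)\le\frac C{\log x}.$$

*Proof.* Let $\operatorname{Ent}$ denote differential entropy, and define

$$S(\gamma)=E\operatorname{Ent}(\mu_\gamma),\qquad s(\gamma)=S(\gamma)-d\log w_\gamma.$$

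We bound the tails of $\Delta$ by differences of entropies, and then show that $s$ is bounded. Steps 1–3 apply to all $\gamma\in(0,1]$.

*Step 1: a leave-one-out relation.* Fix $0<\delta\le\ell$. For each observation, partition the line into cells of length $\delta$, using an independent uniform offset. Let $\mathcal G_i$ be generated by $X_i$, the offset, and the cell containing $Y_i$. Put

$$\phi_i(\zeta)=\xi_i(\zeta)-E\{\xi_i(\zeta)\mid\mathcal G_i\},\qquad\Phi=\sum_i\phi_i.$$

We first show that, for fixed $\zeta^1,\zeta^2\in\mathcal C$,

$$E\{\phi_i(\zeta^1)-\phi_i(\zeta^2)\}^2\asymp\eta^2\min(|\Delta|,\delta). \tag{A.8}$$

Given $X$, let $I\subset x_j^\top\mathcal C$ be an interval of length $t$. By (L2), the expected conditional variance of $1\{Y\in I\}$ is of the order of

$$\delta^{-1}E\sum_{\rm cells}\operatorname{length}({\rm cell}\cap I)\operatorname{length}({\rm cell}\setminus I).$$

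At most two cells contribute, so this is at most $2\min(t,\delta)$. With probability $1/3$, the left endpoint of $I$ lies in the middle third of its cell. The expression is therefore also at least $c\min(t,\delta)$.

Up to a function of $X_i$, the difference $\xi_i(\zeta^1)-\xi_i(\zeta^2)$ equals

$$\sum_ja_j(X_i,\zeta^1)\big[1\{Y_i<x_j^\top\zeta^1\}-1\{Y_i<x_j^\top\zeta^2\}\big]+\sum_j\big[a_j(X_i,\zeta^1)-a_j(X_i,\zeta^2)\big]1\{Y_i<x_j^\top\zeta^2\}.$$

In the first sum, distinct values of $j$ involve distinct cells. Its expected conditional variance is thus of the order of

$$\sum_jE\{a_j(X,\zeta^1)^2\min(|x_j^\top\Delta|,\delta)\}\asymp\eta^2\min(|\Delta|,\delta).$$

The lower bound uses (L3) and the inequality $\min(|x_j^\top\Delta|,\delta)\ge c\min(|\Delta|,\delta)(x_j^\top\Delta)^2/|\Delta|^2$. The expected conditional variance of the second sum is at most $C|\Delta|^2\delta\le C\ell^2\min(|\Delta|,\delta)$. For small $c_0$ it is dominated by that of the first, and (A.8) follows.

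Now fix $t\in[0,1]$, and let $\langle\cdot\rangle$ refer to the density proportional to $e^{\gamma(H+t\Phi)}$. We claim that

$$E\langle\Phi\rangle\asymp\gamma n\eta^2E\langle\min(|\Delta|,\delta)\rangle. \tag{A.9}$$

The $i$th summand of $H+t\Phi$ is $E(\xi_i\mid\mathcal G_i)+(1+t)\phi_i$. Increase the coefficient of $\phi_i$ from $0$ to $1+t$, leaving the other summands fixed. At coefficient zero, the measure depends on observation $i$ only through $\mathcal G_i$, so the average of $\phi_i$ has expectation zero. The derivative of this average with respect to the coefficient is $\gamma$ times the variance of $\phi_i$ under the current measure.

Every measure along the way has a density ratio in $[c,C]$ relative to the measure with the $i$th summand deleted. Denoting averages under the latter by $\langle\cdot\rangle^{(i)}$, we get

$$E\langle\phi_i\rangle\asymp\gamma E\big\langle\{\phi_i(\zeta^1)-\phi_i(\zeta^2)\}^2\big\rangle^{(i)}.$$

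The deleted measure is independent of observation $i$ and its offset. Apply (A.8), use the density ratio bound once more, and sum over $i$. This proves (A.9).

*Step 2: comparison of two temperatures.* Let $x\ge1$ with $\delta=xw_\gamma\le\ell$, and put $\gamma'=\gamma/\sqrt x$. Then $\gamma'^2n\eta^2\delta=1$. Integrating the upper bound in (A.9) over $t$, with $\gamma'$ in place of $\gamma$, gives

$$E\log\int_{\mathcal C}e^{\gamma'(H+\Phi)}-E\log\int_{\mathcal C}e^{\gamma'H}\le C.$$

The Gibbs variational principle gives

$$\operatorname{Ent}(\mu_\gamma)+\gamma'\langle H+\Phi\rangle_\gamma\le\log\int_{\mathcal C}e^{\gamma'(H+\Phi)},\qquad\operatorname{Ent}(\mu_{\gamma'})+\gamma'\langle H\rangle_{\gamma'}=\log\int_{\mathcal C}e^{\gamma'H}.$$

Since $\langle H\rangle_\gamma$ is nondecreasing in $\gamma$, it follows that

$$\gamma'E\langle\Phi\rangle_\gamma\le C+S(\gamma')-S(\gamma).$$

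By the lower bound in (A.9), the left side is at least $c\sqrt x\,P_\gamma(|\Delta|>\delta)$. Hence

$$P_\gamma(|\Delta|>xw_\gamma)\le Cx^{-1/2}\big\{1+d\log x+s(\gamma/\sqrt x)-s(\gamma)\big\}. \tag{A.10}$$

This also holds when $xw_\gamma>\ell$. In that case the left side vanishes, and the right side is positive because $S$ is nonincreasing.

*Step 3: an upper bound for the entropy.* For any probability density $\psi$ on $\mathbb R^d$, Gibbs' inequality applied with $\zeta^2$ fixed gives

$$\operatorname{Ent}(\mu_\gamma)\le\langle-\log\psi(\Delta)\rangle_\gamma. \tag{A.11}$$

Taking $\psi=\psi_\gamma$, where $\psi_\gamma(y)\propto(1+|y|/w_\gamma)^{-d-1}$, yields

$$s(\gamma)\le C+(d+1)E\langle\log(1+|\Delta|/w_\gamma)\rangle_\gamma. \tag{A.12}$$

The function $s$ is bounded above by $d\log(\ell/w_1)$. We can therefore choose $\gamma_0\in(0,1]$ with $s(\gamma_0)\ge\sup s-1$. At $\gamma_0$, (A.10) gives

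$$P_{\gamma_0}(|\Delta|>xw_{\gamma_0})\le Cx^{-1/2}(2+d\log x),\qquad x\ge1.$$

The right side of (A.12) is then bounded by a constant at $\gamma_0$. Thus

$$\sup_{0<\gamma\le1}s(\gamma)\le C. \tag{A.13}$$

*Step 4: a lower bound for the entropy.* Let $\gamma$ satisfy the hypotheses of the proposition. Partition $\mathcal C$ into equal cubes with side in $[w_\gamma/2,w_\gamma]$, and let a bar denote averaging over the small cube containing $\zeta$. Jensen's inequality gives $\log\int_{\mathcal C} e^{\gamma H}\ge d\log(w_\gamma/2)+\gamma\bar H(\zeta)$ for every $\zeta$. Therefore

$$s(\gamma)\ge-d\log2-\gamma E\langle H-\bar H\rangle_\gamma.$$

Put $\chi_i=(\xi_i-\bar\xi_i)-E(\xi_i-\bar\xi_i)$. The function $H-\bar H-\sum_i\chi_i$ is nonrandom. By (L1), $\gamma$ times its absolute value is at most $C\gamma n\ell w_\gamma=C\ell/(\gamma\eta^2)\le C$.

Under the measure with $\xi_i$ deleted, the average of $\chi_i$ has expectation zero. Increase the coefficient of $\xi_i$ from zero to one. The derivative of the average is $\gamma$ times the covariance of $\chi_i$ and $\xi_i$, so

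$$|E\langle\chi_i\rangle_\gamma|\le C\gamma E\big\langle|\chi_i(\zeta^1)|\,|\xi_i(\zeta^1)-\xi_i(\zeta^2)|\big\rangle^{(i)}.$$

For fixed $\zeta^1,\zeta^2$, we have $|\chi_i(\zeta^1)|\le Cw_\gamma+C\eta1_{\mathcal E}$, where $P(\mathcal E)\le Cw_\gamma$. The second factor is bounded by $C\eta$ and has expectation at most $C\ell\le C\eta^2$. The right side is thus at most $C\gamma\eta^2w_\gamma$. Summing over $i$ and multiplying by $\gamma$ proves

$$s(\gamma)\ge-C. \tag{A.14}$$

*Step 5: conclusion.* The first inequality of the proposition follows from (A.10), (A.13) and (A.14). It implies $E\langle\log(1+|\Delta|/w_\gamma)\rangle_\gamma\le C$.

Now use (A.11) with $\psi$ the equal mixture of $\psi_\gamma$ and the uniform density on $\{|y|\le w_\gamma/x\}$. This gives

$$s(\gamma)\le C-d(\log x)P_\gamma(|\Delta|\le w_\gamma/x).$$

The second inequality follows from (A.14). ∎

### A.4. The spread of the posterior

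*Proof of Theorem 3.2(b).* Let $\mathcal C$ be centered at $\zeta_n$, with side

$$\ell=r_n\kappa_n^{2/3}=\eta_n^2\kappa_n^{-2/3}=w_n\kappa_n^{10/3}.$$

Then $\ell\to0$, and $\Pi_n(\mathcal C)\to1$ in probability by (A.7). Take $H=H_n$ and $\eta=\eta_n$ in Proposition A.4. By Lemma A.2, the density of $\Pi_n(\cdot\mid\mathcal C)$ relative to $\mu_1$ tends to one uniformly, in probability.

The required form of $H_n$ follows from (A.1). On $\mathcal C$ we have $\|\lambda_n(\zeta)-\lambda_n\|\le C\ell=o(\eta_n)$ and $\|\nabla G_n\|\le C\ell$. This gives (L1), and Assumption 3.3 gives (L3). Assumptions 3.1 and 3.2 give (L2). Proposition A.4 with $\gamma=1$ proves the result. ∎

*Proof of Theorem 3.2(c).* We use the same cube. Fix $0<a\le1/2$ and put $\gamma=\kappa_n^{-a}$, which satisfies the hypotheses of Proposition A.4 for large $n$. Partition $\mathcal C$ into equal cubes of side $\delta\asymp w_\gamma\kappa_n^{-a/(4d)}$. There are at most $C\kappa_n^{4d}$ of them, and $w_n\le\delta\le\eta_n^2$ eventually.

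By (A.4), the oscillation of $\gamma H_n^\circ$ on each small cube has $L^s$ norm at most $C_s\kappa_n^{-a/(8d)}$. The oscillation of $\gamma EH_n$ is at most $C\gamma n\ell\delta=o(1)$. Take $s>32d^2/a$ and apply a union bound. With probability tending to one, $\gamma H_n$ oscillates by at most $1/4$ on every small cube. We work on this event.

Let $H^*=\sup_{\mathcal C}H_n$ and $\mathcal A=\{\zeta\in\mathcal C:H_n(\zeta)\ge H^*-1/\gamma\}$. Let $p^*$ be the supremum of the density of $\mu_\gamma$. Since $\langle1\{|\Delta|\le xw_\gamma\}\rangle_\gamma\le p^*(2xw_\gamma)^d$, Proposition A.4 gives $(p^*w_\gamma^d)^{-1}=O_p(1)$.

Every small cube meeting $\mathcal A$ has $\mu_\gamma$-mass at least $e^{-2}p^*\delta^d$. If the diameter of $\mathcal A$ in the maximum norm exceeds $2\kappa_n^{2a}w_\gamma$, then two such cubes give

$$\langle1\{|\Delta|>\kappa_n^{2a}w_\gamma\}\rangle_\gamma\ge c(p^*w_\gamma^d)^2\kappa_n^{-a/2}.$$

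By Proposition A.4, the left side is $O_p(\kappa_n^{-a}\log\kappa_n)$. Hence $\operatorname{diam}\mathcal A\le2w_n\kappa_n^{4a}$ with probability tending to one.

On at least one small cube, $H_n\ge H^*-1/(4\gamma)$ throughout. Therefore

$$\mu_1(\mathcal C\setminus\mathcal A)\le(\ell/\delta)^d\exp(-3\kappa_n^a/4).$$

It follows that $\langle|\Delta|^2\rangle_1=O_p(w_n^2\kappa_n^{8a})$. The uniform density comparison transfers this bound to $\Pi_n(\cdot\mid\mathcal C)$, and (A.7) makes the contribution from outside $\mathcal C$ negligible. Since $a$ can be arbitrarily small, the result follows. The last assertion uses $nw_n^2=\kappa_n^{-4}$. ∎

### A.5. Proofs of the remaining results

*Proof of Corollary 3.3.* We argue along subsequences. Sufficiency in (a) is Theorem 3.1. If $0<\kappa<\infty$, the density (3.2) is almost surely at positive $L^1$ distance from the closed family of normal densities with covariance $\Sigma$. If $\kappa=\infty$, two posterior draws differ by $o_p(n^{-1/2})$. Both cases exclude the normal approximation.

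For $q=0$, Lemma A.3 and the expansion of $L_n$ in the proof of Lemma A.2 give

$$\min_\zeta L_n(\zeta)=nG_n(\zeta_n)+O_p(\sqrt n\,\eta_n+v_n).$$

After division by $\sqrt n$, the first term is of order $\kappa_n^2$ by Lemma A.1(iii), and the remainder is $o_p(1+\kappa_n^2)$. This proves (a).

For (b), fix $\epsilon>0$. By Theorem 3.2(b) and Markov's inequality, there is an $x$ such that, with limiting probability at least $1-\epsilon$, some ball of radius $xw_n$ has posterior mass at least $1-\epsilon$. Every fixed posterior quantile of $u^\top\zeta$ is therefore within $O_p(w_n)$ of $u^\top\zeta^1$. This proves the length bound, and places $I_n$ within $o_p(r_n)$ of $u^\top\zeta^1$. The distribution functions of $u^\top(\zeta^1-\zeta_n)/r_n$ converge uniformly to a continuous limit, which proves the coverage statement. ∎

*Proof of Theorem 3.4.* Let $b_n$ be the left side of (3.3). Choose $\delta_n$ with $n\delta_n^3\to0$ and $n\delta_n^2/(1+b_n)\to\infty$. Since $\eta_n=0$, we have $B_n=0$. By Lemma A.2, the two log likelihoods, each normalized to vanish at $\zeta_n$, differ by $o_p(1)$ uniformly on $\|\zeta-\zeta_n\|\le\delta_n$.

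Outside this ball, both are at most $-cn\delta_n^2$ with probability tending to one. For $L_n$ this is (A.6). On $\|\zeta-\zeta_n\|\le n^{-1/2}$, both are $O_p(1)$. Each posterior thus gives the complement of the larger ball mass at most $\exp\{b_n+O_p(1)-cn\delta_n^2\}=o_p(1)$. ∎

*Proof of Corollary 3.5.* The groups are independent and share the pseudo-true value $\zeta_n$. Along subsequences, Theorems 3.1 and 3.2 give a limit law for each $u^\top(\zeta^{(l)}-\zeta_n)/r_n$. This law is symmetric and has no atoms. For $\kappa=\infty$, that is Theorem 3.2(a). For $\kappa<\infty$, the law is a mixture of densities, and $(N,B)$ has the same distribution as $(-N,B(-\,\cdot))$. The probability that all $\nu$ values fall on the same side of $u^\top\zeta_n$ therefore tends to $2^{1-\nu}$. The length bound follows from tightness. ∎

*Proof of Proposition 4.1.* Take $\Lambda$ to be a small ball. Under $f_0$, we have $G\ge0$, with equality exactly when $Em=0$ and $q=0$. Positivity of the density at the two quantiles makes the true parameter the only such point. There the multiplier is zero and

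$$J=V_{12}^\top V_{11}^{-1}V_{12}+\nabla^2q\succ0.$$

Assumption 3.2 thus holds at $f_0$. Applying Lemma A.1 to sequences converging to $f_0$ shows that it holds throughout a uniform neighborhood of $f_0$ with the same bounds.

In both specifications, the same vector can be added to the two coefficient vectors without changing $q$. The first-order condition in these directions is

$$u_1+u_2=0,\qquad u_j=E\{a_j(X,\lambda_n)f_n(x_j^\top\zeta_n\mid X)X\}.$$

By the description of $a_j$ after (A.1), $\|u_j\|\le C\|\lambda_{n,j}\|$ and $\lambda_{n,j}^\top u_j\ge c\|\lambda_{n,j}\|^2$. Hence $\|\lambda_{n,1}\|\asymp\|\lambda_{n,2}\|$. Since $X_S$ has a density, compactness gives

$$E\{(\lambda^\top X)^2(h^\top X)^2\}\ge c\|\lambda\|^2\|h\|^2$$

for all vectors $\lambda,h$ of the dimension of $X$. Assumption 3.3 follows.

Finally, the conditional density is bounded above and below near the two quantiles. So $\eta_n$ is comparable to the distance between the fitted coefficients at $\zeta_n$ and the true coefficients. The two fitted slopes coincide for BEL.c. For BEL.n, the first-order condition shows that they differ by $O(\eta_n)$. In both cases $\|\Delta_n\|\le C\eta_n$.

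Conversely, let $\zeta'$ have the true intercepts, with the true slope at $\tau_1$ used at both levels. Then $q(\zeta')=0$, and Lemma A.1(iii) gives

$$c\eta_n^2\le G_n(\zeta_n)\le G_n(\zeta')\le C\|\Delta_n\|^2.$$

This completes the proof. ∎
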